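\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{On Isolating Points using Nearly the Fewest Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a set of disks and a set of points in the plane, we want to choose as few of the disks as possible so that every path between two of the points meets a chosen disk. The best approximation factor known for this NP-hard problem has been $9+\eps$. We give a polynomial time approximation scheme. The disks may have arbitrary radii and may contain input points.
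\end{abstract}

\section{Introduction}

A wireless sensor network need not watch every spot of a region in order to be useful. In \emph{barrier} coverage \cite{KumarLA05} it only has to notice whoever crosses a border, and in \emph{trap} coverage \cite{BalisterZKS09} whoever moves far. Gibson, Kanade, and Varadarajan \cite{GKV11} drew from these applications the following problem, in which each disk is the range of a sensor and all travel between designated sites must be detected.

\paragraph{Problem Formulation.}
We are given a set $I$ of $n$ closed disks of arbitrary radii and a set $P$ of $k\ge2$ points. A set of disks \emph{separates} two distinct points if every path between them meets one of the disks, and it separates a point set if it separates every pair in it. A point covered by the disks is thus separated from all others. We assume that $I$ separates $P$, and seek a smallest subset of $I$ that does. Its size is denoted by $\opt$.

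\paragraph{Contribution and Related Work.}
We show how to find a separating subset of size at most $(1+\eps)\opt$ in time $(n+k)^{O(1/\eps^6)}$. The greedy algorithm of \cite{GKV11} gives an $O(1)$ approximation. The best factor we know of, even for unit disks, is the $9+\eps$ of Gibson, Kanade, Penninger, Varadarajan, and Vigan \cite{GKPVV16}. The problem is NP-hard for unit disks \cite{CG16,GKPVV16}, so our result settles which factors are achievable in polynomial time. Exact polynomial time algorithms are known for two points, by Cabello and Giannopoulos \cite{CG16}, and for any fixed number of points, by Kumar et al.\ \cite{KLSSX22}.

Our algorithm has two parts. The first assumes a \emph{guide}, a connected set $K$ of disks that already separates the points, and gets within an additive $O(\delta|K|)$ of the optimum. It is a local search in which a single move may exchange arbitrarily many disks. Moves are found by dynamic programming, which is possible because a curve avoiding a connected guide can pass among the points in only polynomially many ways, modulo~2. The second part builds a separating set of $O(\opt/\eps)$ disks whose components can be used as guides one at a time.

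We borrow several ideas. The analysis of local search by planar decomposition is due to Mustafa and Ray \cite{MR10} and Chan and Har-Peled \cite{CH12}, and our use of the additively weighted Voronoi diagram in it follows Gibson and Pirwani \cite{GP10}. Klein and Marx \cite{KM14} used a known solution to limit the subsets that a dynamic program considers, and Marx and Pilipczuk \cite{MP15} enumerated separators of an unknown Voronoi diagram. Certifying separation by crossing parities comes from \cite{CG16,KLSSX22}. Our second part adds short separating cycles and then applies the clustering of Bateni, Hajiaghayi, and Marx \cite{BHM11}. This is also how Bateni, Hajiaghayi, Klein, and Mathieu \cite{BHKM12} begin their approximation scheme for planar multiway cut. They go on to build a spanner, as do Kisfaludi-Bak and Marx \cite{KBM26} for Steiner tree and subset TSP on similarly sized fat objects. We build no spanner.

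\paragraph{Organization.}
Section~\ref{sec:prelims} collects notation and standard facts. Section~\ref{sec:connected} treats the case of a connected guide, and Section~\ref{sec:guide} constructs the guides. Section~\ref{sec:main} combines the two into the approximation scheme. Section~\ref{sec:conclusions} shows that the exponent of the running time must depend on $\eps$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

\section{Preliminaries}
\label{sec:prelims}

We identify a set $S$ of disks with its union when convenient. Two sets \emph{touch} if their unions meet. The \emph{components} of $S$ are its maximal subsets with connected union, and its \emph{faces} are the connected components of the complement of the union. Not being separated by $S$ is an equivalence relation on $P$, whose classes we call the \emph{classes} of $S$.

We regard $\F^P$ as the space of functions from $P$ to $\F$, with unit vectors $e_p$, indicator vectors $\one_X$, and all-ones vector $\one$. For a partition $\cP$ of $P$, let $V(\cP)$ be the space of functions that are constant on each part. Let $V(S)$ be this space for the partition into classes of $S$. Thus $S$ separates $P$ exactly when $V(S)=\F^P$. An empty sum of such spaces means the constant functions. All constants hidden in $O(\cdot)$ are absolute.

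For a disk $a$ with center $c_a$ and radius $r_a$, put $\dist(x,a)=|x-c_a|-r_a$. The word \emph{nearest} refers to this distance. A \emph{landmark} is a center, a crossing of two input circles, or a point equidistant from three disks.

Inflating the disks slightly, and then perturbing disks and points by much less, does not change which subsets separate which pairs. So we assume general position, as in \cite{GKV11}. In particular, circles cross transversally, no three meet in a point, and the Voronoi diagram of every subset of $I$ under $\dist$ is nondegenerate. There are $O(n^3)$ landmarks. The points of $P$ are \emph{generic}: they have distinct $x$-coordinates and lie on no input circle and on no line through two landmarks. We also discard every disk that is contained in another.

We use three known facts.

\begin{description}
\item[(F1)] Join each component of $S$ to the faces that it borders, and attach each covered point of $P$ as a leaf to the component covering it. Let each uncovered point reside at its face. By the Jordan curve theorem the result is a tree, the \emph{tree of $S$}. A component separates two points exactly when it lies on the tree path between them. If $S$ is connected, the complement of each face is path-connected.
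\item[(F2)] Let $\bd(F)$ be the set of disks of $S$ that contribute an arc to the boundary of a face $F$. Then $F$ is a face of $\bd(F)$, and $\bd(F)$ is connected if $S$ is. Moreover $\sum_F|\bd(F)|\le 6|S|$ \cite{KLPS86}.
\item[(F3)] A smallest subset of a given set of disks that separates two given points can be found in polynomial time \cite{CG16,KLSSX22}. It is connected, by (F1).
\end{description}

\begin{lemma}
\label{lem:tree}
Let $B_1,\dots,B_r$ be the components of a nonempty set $S$ of disks.
\begin{enumerate}
\item[(a)] For each $i$, let $\cP_i$ be a partition of $P$ whose parts are unions of classes of $B_i$. Their common refinement $\cP$ satisfies $V(\cP)=\sum_iV(\cP_i)$. In particular, $V(S)=\sum_iV(B_i)$.
\item[(b)] Fix $Q\subseteq P$, and let $\nu(\cdot)$ count the classes that meet $Q$. If $\nu(B_i)\ge2$ for all $i$, then $\sum_i(\nu(B_i)-2)\le\nu(S)-2$. The $B_i$ with $\nu(B_i)=2$ induce at most $2|Q|$ different bipartitions of $Q$.
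\end{enumerate}
\end{lemma}

\begin{proof}
(a) Root the tree of $S$ at a point $p_0$. By (F1), the parts of the $\cP_i$ that avoid $p_0$ form, together with $P$, a laminar family. Each part of $\cP$ is a member of this family minus its maximal proper submembers. Its indicator is therefore a sum of indicators of members.

(b) The smallest subtree containing $Q$ has at most $\nu(S)$ leaves, and $B_i$ has degree $\nu(B_i)$ in it. The number of leaves of a tree is $2$ plus the sum of $\deg-2$ over its internal nodes, which gives the inequality. The sides of the bipartitions that avoid a fixed point of $Q$ form a laminar family on $Q$, so there are at most $2|Q|$ of them.
\qed
\end{proof}

\begin{lemma}
\label{lem:star}
Let $a\ne b$ be disks, and let $y\ne x$ lie on the segment from $x$ to $c_a$. If $\dist(y,b)\le\dist(y,a)$, then $\dist(x,b)<\dist(x,a)$.
\end{lemma}

\begin{proof}
We have $\dist(x,b)\le|x-y|+\dist(y,b)\le|x-y|+\dist(y,a)=\dist(x,a)$. Equality would put $c_a$ and $c_b$ on a common ray from $y$, with $|c_a-c_b|=|r_a-r_b|$. One disk would then contain the other.
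\qed
\end{proof}

\paragraph{Covering vs.\ Separating.}
Call a point of $P$ \emph{coverable} if it lies in a disk of $I$. As observed in \cite{GKV11}, an optimal solution leaves only $O(\opt)$ points uncovered, at most one per face. A constant factor algorithm for covering points by disks \cite{BG95} therefore yields a set $C\subseteq I$ of $O(\opt)$ disks that covers all coverable points. We assign each coverable point to one disk of $C$ containing it, and call the points assigned to a disk its \emph{group}. We cannot afford to output all of $C$, so covering and separating will be optimized together.

\section{Separating Points with a Connected Guide}
\label{sec:connected}

In this section we are given a set $Q\subseteq P$, a connected set $K\subseteq I$ that separates $Q$, a penalty $\pen(q)\in\{0,1,2,\dots,\infty\}$ for each $q\in Q$, and a parameter $\delta\in(0,1)$. A \emph{solution} is a set $S\subseteq I$ together with a set $X_S\subseteq Q$ of \emph{waived} points, such that $S$ separates $Q\setminus X_S$. Its cost is $|S|+\pen(X_S)$. The optimum is at most $|K|$. If $|K|=1$ we find it by enumeration, so assume $|K|\ge2$.

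Call a solution \emph{attached} if $K\cup S$ is connected. We first arrange that attached solutions suffice. For $q\in Q$ not covered by $K$, use (F3) to find a smallest set of disks that does not touch $K$ and separates $q$ from a fixed point of $K$. If this set exists, it lies in the face of $K$ containing $q$, and by (F1) it separates $q$ from the rest of $Q$. If its size is below $\pen(q)$, we lower $\pen(q)$ to that size; should $q$ be waived in the end, we buy the set instead.

Now consider a component of $S$ that does not touch $K$. It lies in a face of $K$. Either it separates no pair of $Q$, or it only cuts off the one point $q$ in that face, in which case its size is at least $\pen(q)$. So by deleting such components and waiving such points, we can make any solution attached at no extra cost.

The algorithm maintains an attached solution $(L,X_L)$, initially $(K,\emptyset)$. A move replaces $L$ inside some region and keeps it outside. We describe a move by a certificate made of small parts whose contributions add up over $\F$.

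\paragraph{Markers and parities.}
For $\ell\in L$, choose a generic point $m_\ell\in\ell$ so close to $c_\ell$ that $\ell$ is the unique nearest disk of $I$ along the segment $c_\ell m_\ell$. The set $M$ of \emph{markers} consists of these points and $Q$. For a curve $\gamma$ avoiding $M$, the \emph{parity vector} of $\gamma$ in $\F^M$ records how often, modulo~2, it crosses the downward vertical ray from each marker. Points on a ray count as lying to its right.

The \emph{zones} are the vertices, edges, and faces of the arrangement of the input circles and the vertical lines through the markers, where all markers and landmarks are made vertices. Two points of a zone can be joined within the zone by a curve of parity zero.

Call a vector \emph{basic} if it is the parity vector of a segment, of an arc of an input circle, or of a curve that avoids $K\cup L$. We can compute a list of polynomial size containing all basic vectors. A segment, or an $x$-monotone arc, selects the markers above it in a vertical slab, and any arc consists of at most three monotone ones. For the third kind, take two such curves with the same pair of end zones. They close up, within these zones, to a closed curve in one face of $K\cup L$. That face contains at most one marker $q$, and its complement is connected. So the two parity vectors differ by an element of the span of $\one$ and $e_q$, and one curve for each pair of zones suffices to generate the list.

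For a curve $\gamma$, let $[\gamma]\in\F^{\mathrm{zones}}\times\F^M$ consist of the sum of its two end zones and its parity vector. For a marker $m$, let $[m]=(0,e_m)$. If $W$ is a bounded region whose boundary avoids $M$ and is divided into curves $\gamma$, then
\begin{equation}
\label{eq:green}
\sum_{\gamma\subseteq\partial W}[\gamma]=\sum_{m\in W}[m].
\end{equation}

\paragraph{Certificates.}
A \emph{signature} has one coordinate for each $t\in Q$ and an extra coordinate $0$, each with values in $\F^{\mathrm{zones}}\times\F^M$. An \emph{atom} contributes to the signature and may \emph{use} a disk. There are four kinds.
\begin{enumerate}
\item A \emph{wall} is an arc $\gamma$ of the circle bounding a disk $a\in I$. It uses $a$ and adds $[\gamma]$ to one coordinate $t\in Q$.
\item A \emph{border} is a segment $\gamma$ from the center of a disk $a\in I$ to a landmark $x\in a$ with $\dist(x,a)\le\dist(x,\ell)$ for all $\ell\in L$. It uses $a$ and adds $[\gamma]$ to coordinate~$0$.
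\item A \emph{flip} adds $(0,\one)$ to one coordinate.
\item A \emph{marker atom} either keeps or changes one marker $m$. Keeping adds nothing to the signature. It costs $1$ if $m=m_\ell$, costs $\pen(m)$ if $m\in X_L$, and is free otherwise. Changing adds $[m]$ to coordinate $0$ and does one of the following.
\begin{itemize}
\item It \emph{covers} $m\in Q$, using a disk that contains $m$.
\item It \emph{isolates} $m\in Q$, adding $[m]$ to coordinate $m$.
\item It \emph{waives} $m$, optionally adding $[m]$ to one coordinate $t\in Q$. This costs $\pen(m)$ if $m\in Q$ and is free otherwise.
\end{itemize}
\end{enumerate}
A \emph{certificate} is a collection of atoms with total signature zero that has exactly one marker atom for each marker. Its cost is the number of distinct disks used plus the cost of its marker atoms.

\begin{lemma}
\label{lem:sound}
A certificate yields a solution of no greater cost.
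\end{lemma}

\begin{proof}
Let $S$ consist of the disks used and the disks $\ell\in L$ whose markers are kept. Let $X_S$ consist of the points of $Q$ waived by atoms and the kept points of $X_L$. Take distinct $s,t\in Q\setminus X_S$. If one of them is covered by its atom, they are separated.

Suppose $t$ is isolated. The endpoints of the walls in coordinate $t$ can be paired up within zones. This gives closed curves inside $S$ whose total parity vector is $e_t$, plus unit vectors of waived markers, plus a constant. The parities at $s$ and $t$ differ, so $S$ separates them.

Finally suppose that both are kept. The borders form closed curves, since landmarks are zones. By coordinate $0$, there is a locally constant function $\chi$ on the complement of the borders that is $0$ at kept markers and $1$ at changed ones. Suppose some path from $s$ to $t$ avoids $S$. It avoids the borders, so $\chi=0$ along it. Since $L$ separates $s$ and $t$, the path has a point $x$ in some $\ell\in L\setminus S$, and $\chi(m_\ell)=1$. Hence the polygonal path $x\,c_\ell\,m_\ell$ meets a border, say of the disk $a\in S$, in a point $y$. By the definition of a border and Lemma~\ref{lem:star}, $\dist(y,a)\le\dist(y,\ell)$. The choice of $m_\ell$ then puts $y$ on the segment $xc_\ell$. By Lemma~\ref{lem:star} again, $\dist(x,a)\le\dist(x,\ell)\le0$. So $x\in a$, a contradiction.
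\qed
\end{proof}

A certificate has \emph{width} at most $b$ if its atoms can be placed at the leaves of a binary tree so that the atoms below any node satisfy the following.
\begin{description}
\item[(W1)] The set $U$ of their markers has an indicator that is a sum of at most $b$ basic vectors.
\item[(W2)] Their total signature $\sigma$ is a sum of at most $b$ terms, each being a zone or a basic vector in one coordinate.
\item[(W3)] The set $B$ of disks used both by them and by other atoms has size at most $b$.
\end{description}
There are $(n+k)^{O(b)}$ such triples $(U,\sigma,B)$, and we run a dynamic program on them. The disks in $B$ are those not yet paid for. Single atoms give polynomially many initial triples, where the disk used is either paid for or put in $B$. Two triples with disjoint sets $U_1,U_2$ may be combined into any admissible triple $(U_1\cup U_2,\sigma_1+\sigma_2,B)$ with $B\subseteq B_1\cup B_2$. The cost is the sum of their costs plus $|(B_1\cup B_2)\setminus B|$. We discard costs above $|K|$ and repeat until no cost improves. A derivation of $(M,0,\emptyset)$ is a certificate in which every disk used is paid for at least once. So in time $(n+k)^{O(b)}$ we find a certificate cheaper than $(L,X_L)$ whenever there is one of width at most $b$.

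We take $b$ to be a sufficiently large constant times $\delta^{-3}$. As long as a cheaper certificate is found, we convert it by Lemma~\ref{lem:sound}, make the result attached, and continue. Costs are integers, so this stops after at most $|K|$ moves.

\subsection{Bounding the Cost of the Output}

Let $(L,X_L)$ be the final solution and $(O,X_O)$ an attached optimal one. The set $N=K\cup L\cup O$ is connected and has at most $3|K|$ disks. We will divide the plane into pieces and exhibit a certificate of width at most $b$ for each.

\paragraph{Pieces.}
The \emph{tile} of $a\in N$ is the set of points of $a$ for which $a$ is a nearest disk of $N$. The tiles cover $N$. By Lemma~\ref{lem:star}, the tile of $a$ is star-shaped around $c_a$, and each ray from $c_a$ meets its boundary once. A \emph{corner} is a point where three tiles, or two tiles and a face of $N$, meet. There are $O(|N|)$ corners, by Euler's formula and the linear complexity of the union. A \emph{spoke} joins the center of a disk to a corner of its tile. The spokes form a plane graph $G$ of size $O(|N|)$. Each spoke meets at most three tiles and qualifies as a border.

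The spokes cut the tiles into \emph{sectors}. A face of $G$, which we call a \emph{cell}, consists either of two sectors glued along a bisector, or of a face of $N$ and the sectors around it. In each face of $N$ we place a \emph{hub} and join it to all corners of that face by noncrossing polygonal paths. Call the enlarged graph $G^+$, and its closed faces \emph{quads}. The part of a quad covered by $N$ consists of one or two sectors. Two vertices of one cell are within distance $4$ in $G^+$.

We use two decomposition theorems for a planar graph with $O(|N|)$ vertices and edges. First, one can delete $O(\delta|N|)$ edges so that vertices that remain connected are within distance $O(1/\delta)$ in the original graph \cite{KPR93}. Applied to the dual of $G$, this divides the plane into \emph{pieces}, each a closed union of cells. Only $O(\delta|N|)$ spokes lie on boundaries of pieces, and the vertices in one piece are within distance $O(1/\delta)$ in $G^+$.

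Second, one can delete $O(\delta|N|)$ vertices so that each remaining component has at most $\delta^{-2}$ vertices \cite{LT80}. Apply this to $G$, and call the remaining components \emph{blocks}. Let $S_0$ be the set of disks whose center, or one of whose corners, is deleted. Then $|S_0|=O(\delta|N|)$.

For a piece $R$, let $Y_R$ consist of all disks whose tiles meet $\partial R$, together with the disks of $O\cup S_0$ whose tiles meet $R$. A tile that meets $R$ but not $\partial R$ meets no other piece. Hence
\begin{equation}
\label{eq:sum}
\sum_R|Y_R|\le|O|+O(\delta|K|).
\end{equation}

Fix $R$ and write $Y=Y_R$. The \emph{territory} of $a\in Y$ is the set of points $x\in a$ such that $a$ is a nearest disk of $Y$ to $x$ and the segment $xc_a$ lies in $R$. It is star-shaped, and so connected.

\begin{lemma}
\label{lem:territory}
\begin{enumerate}
\item[(a)] Every point of $R$ covered by $O$ is covered by $Y$.
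\item[(b)] The territory of $a$ contains the spokes of $a$ on $\partial R$, and every point of $a$ in the interior of $R$ to which $a$ is a nearest disk of $Y$.
\item[(c)] A quad in $R$ meets $O(\delta^{-2})$ territories.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x\in R$ lie in $o\in O\setminus Y$. Then $c_o\notin R$, so the segment $xc_o$ meets $\partial R$ in a point of the tile of some $a\in Y$. Lemma~\ref{lem:star} gives $\dist(x,a)\le\dist(x,o)\le0$.

(b) The claim about spokes is immediate. Let $x$ be an interior point as described. Suppose that the segment from $x$ to $c_a$ first meets $\partial R$ at $y\ne c_a$. By Lemma~\ref{lem:star}, $a$ is the unique nearest disk of $Y$ to $y$. All tiles containing $y$ belong to disks of $Y$, so $y$ lies only in the tile of $a$. Thus $y$ is an interior point of a spoke of $a$ on $\partial R$. This spoke continues from $y$ towards $x$, contradicting the choice of $y$.

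(c) Let $x$ lie in the quad and in the territory of $a$. Then $x$ lies in one of the quad's sectors, say one of the disk $d$. If $d\in Y$, then $x$ is also in the tile of $a$, and at most four tiles meet a sector. Suppose $d\notin Y$. By Lemma~\ref{lem:star}, the segment $xc_a$ is covered by the tile of $a$ and tiles of disks outside $Y$. The latter tiles meet $R$, so their disks are outside $S_0$, and so is $d$. Tiles that meet share a corner. Following the segment, we find that $a$ has a corner in the block containing $c_d$. At most $3\delta^{-2}$ disks do.
\qed
\end{proof}

By (b) and (c), within a quad of $R$ the union of $Y$ agrees with a union of $O(\delta^{-2})$ disks.

\paragraph{The certificate for $R$.}
Keep the markers outside $R$ and change those inside. Of the changed markers, waive the $m_\ell$ and the points of $X_O$. Cover each remaining one by its nearest disk of $Y$ if $Y$ covers it, and isolate it otherwise.

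For an isolated point $t$, let $F_t$ be the face of $Y$ containing it. Since $Y$ covers $\partial R$, this face lies in the interior of $R$, and by Lemma~\ref{lem:territory}(a) it avoids $O$. So all other markers in $F_t$ are waived, and we let them contribute to coordinate $t$. The walls in coordinate $t$ make up $\partial F_t$, and the borders are the spokes on $\partial R$. We add a flip in coordinate $t$ if $F_t$ is unbounded, and in coordinate $0$ if $R$ is. By \eqref{eq:green} the total signature is zero. By Lemma~\ref{lem:territory}(b), every wall, border, or marker that uses a disk meets the territory of that disk.

\begin{lemma}
\label{lem:width}
With its walls suitably subdivided, this certificate has width $O(\delta^{-3})$.
\end{lemma}

\begin{proof}
Take a breadth-first tree of $G^+$ from a vertex in $R$, cut off at a depth $O(1/\delta)$ at which it contains all vertices in $R$. Let $\Gamma$ consist of this tree and all edges of $G^+$ in $R$. Make the bends of hub paths into vertices. Enclose all disks, markers, and hub paths in a large triangle $\Omega$, and extend $\Gamma$ to a triangulation of $\Omega$ without adding interior vertices. We choose the hub paths and $\Omega$ so that no marker lies on an edge. Each triangle lies in a quad of $R$ or has its interior outside $R$.

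Extend the tree to a spanning tree $T$ of the triangulation. To do so, add all but one segment of each remaining hub path in $\Gamma$, and then one edge for each vertex of $\Omega$. A \emph{link} is an edge of the triangulation, or a run of such edges along a hub path that avoids $N$. Every path in $T$ consists of $O(1/\delta)$ links. The part of a link in $R$ lies in one quad of $R$ or consists of its endpoints. So a link meets $O(\delta^{-2})$ territories, and it meets the faces $F_t$ in $O(\delta^{-2})$ subcurves in total. Links and their subcurves have basic parity vectors.

Cut the walls at the edges of the triangulation. Assign each wall and marker atom to the triangle containing it, and each border to the adjacent triangle in $R$. Let $W$ be a union of triangles bounded by $O(1/\delta)$ links. We check that the atoms assigned to $W$ satisfy the three conditions.

Condition (W1) follows from \eqref{eq:green}. For (W2), apply \eqref{eq:green} to $F_t\cap W$. It shows that coordinate $t$ is the sum of $[\gamma]$ over the subcurves $\gamma$ of $\partial W$ in $F_t$, and over all $t$ there are $O(\delta^{-3})$ of these. Applied to the triangles of $W$ in $R$, it shows that coordinate $0$ is the sum over the links of $\partial W$ that run through the interior of $R$. For (W3), a disk used both inside and outside $W$ has a territory that meets $\partial W$, because territories are connected. There are $O(\delta^{-3})$ such disks.

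The edges outside $T$ form a spanning tree of the dual of the triangulation, which we root at the exterior of $\Omega$. The triangles in a subtree form a region bounded by one edge and a path in $T$. We merge along this dual tree from the leaves up, two sets at a time. Its degree is at most three, so every union $W$ that arises is bounded by $O(1/\delta)$ links. The flips, at most two, come last; $\one$ is the sum of the parity vectors of the sides of $\Omega$.

It remains to assemble the atoms of a single triangle $\tau$. They use $O(\delta^{-2})$ disks. The walls and borders number $O(\delta^{-2})$, by the linear complexity of the union, and we merge them in any order. Then we add the marker atoms from left to right. A single marker atom satisfies the conditions, by \eqref{eq:green} applied to a tiny triangle. The markers added so far are those in $\tau\cap H$ for a halfplane $H$. The regions $\tau\cap H$ and $F_t\cap\tau\cap H$ have $O(\delta^{-2})$ sides in total, so \eqref{eq:green} gives (W1) and (W2) at each step.
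\qed
\end{proof}

Since the search has stopped, none of these certificates is cheaper than $(L,X_L)$. That is, for every piece $R$,
\[
|\{\ell\in L: m_\ell\in R\}|+\pen(X_L\cap R)\le|Y_R|+\pen(X_O\cap R).
\]
Summing over $R$ and using \eqref{eq:sum} gives $\cost(L,X_L)\le\cost(O,X_O)+O(\delta|K|)$.

\begin{theorem}
\label{thm:connected}
Let $K\subseteq I$ be a connected set that separates $Q\subseteq P$, and let each point of $Q$ have a nonnegative integer or infinite penalty. For $\delta\in(0,1)$, a solution whose cost exceeds the optimum by $O(\delta|K|)$ can be found in time $(n+k)^{O(1/\delta^3)}$.
\end{theorem}

\section{Computing the Guides}
\label{sec:guide}

Fix $\eps\in(0,1)$. We now construct a set $K$ of $O(\opt/\eps)$ disks such that whatever a connected set of disks separates is, up to a small error, separated by a single component of $K$.

Let $\lambda(s,t)$ be the least number of disks of $I$ that separate $s$ and $t$, and let $\pi(t)=\max_{s\ne t}\lambda(s,t)$. For an integer $\theta\ge1$, put $Q_\theta=\{t\in P:\pi(t)>\theta\}$. Let $Q_0$ consist of the points that are not coverable and one point from each nonempty group. Coverable points have $\pi=1$, so $Q_0\supseteq Q_1\supseteq\cdots$.

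The \emph{levels} are the numbers $h\in\{0,1,2,4,8,\dots\}$ with $h\le n$, and level $h$ has weight $\omega_h=\max(h,1)$. A point $t$ that is not coverable has a face $F$ of the optimal solution to itself, so $\pi(t)\le|\bd(F)|$. This is the charging argument of \cite{GKV11}. With (F2) it gives
\begin{equation}
\label{eq:levels}
\sum_{\theta\ge0}|Q_\theta|=O(\opt)\qquad\mbox{and}\qquad\sum_h\omega_h|Q_h|=O(\opt).
\end{equation}

\paragraph{Repair sets.}
Go through the pairs $s,t$ of points that are not coverable, in order of increasing $\lambda(s,t)$. If no set chosen so far separates the pair, choose a smallest set that does. Let $\cG$ consist of the chosen sets and the single disks of $C$. Every pair $s,t\in P$ is separated by a member of $\cG$ of size at most $\lambda(s,t)$. Each chosen set of size more than $\theta$ refines the partition of $Q_\theta$ induced by the earlier ones, so there are at most $|Q_\theta|$ such sets. By \eqref{eq:levels}, the members of $\cG$ have total size $O(\opt)$.

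\paragraph{Anchors.}
The next lemma captures all small separators of a point set, wherever they lie. As in Lemma~\ref{lem:tree}, $\nu$ counts the classes that meet $Q$. We write $|_Q$ for the restriction of functions to $Q$.

\begin{lemma}
\label{lem:anchors}
Given $Q\subseteq P$ and $\beta\ge1$, we can compute in polynomial time a family of connected sets, called \emph{anchors}, with $O(\beta|Q|)$ disks in total and $\sum_B\nu(B)=O(|Q|)$, such that every connected $A\subseteq I$ satisfies one of the following.
\begin{enumerate}
\item[(i)] For every connected $Z\subseteq A$ with $|Z|\le\beta$, we have $V(Z)|_Q\subseteq\sum_BV(B)|_Q$, where the sum is over the anchors $B$ that touch $A$.
\item[(ii)] $V(A)|_Q\subseteq V(B)|_Q$ for some anchor $B$ with $\nu(B)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a connected set $Z$ of at most $\beta$ disks \emph{new} for a set $S$ if it separates a pair of $Q$ that no component of $S$ touching $Z$ separates. To look for a new set, we try each pair, delete the disks that touch a component separating it, and apply (F3).

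We maintain a permanent set $D$ and a temporary set $T$, both initially empty. While there is a set $Z$ that is new for $D\cup T$, we do the following.
\begin{enumerate}
\item If $Z$ touches neither $D$ nor $T$, add it to $T$.
\item If $Z$ touches $D$, add it to $D$ and empty $T$.
\item If $Z$ touches only $T$, add $Z$ and one component of $T$ that it touches to $D$, and empty $T$.
\end{enumerate}
Throughout, $D$ and $T$ do not touch, and each of their components has $\nu\ge2$. Consider the sum of $\nu-2$ over the components of $D$. Step 3 raises it, by creating a component with $\nu\ge3$. Step 2 merges $Z$ with components $B_1,\dots,B_r$. Since $Z$ is new, the result has
\[
\nu>\nu(B_1\cup\dots\cup B_r)\ge2+\sum_i(\nu(B_i)-2),
\]
by (F1) and Lemma~\ref{lem:tree}(b). So step 2 raises the sum as well. By the same lemma the sum is at most $|Q|$. Hence $|D|\le2\beta|Q|$, and since step 1 occurs at most $n$ times in a row, the procedure takes polynomial time.

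At the end, every component of $D\cup T$ with $\nu\ge3$ becomes an anchor. The other components belong to $T$ and induce bipartitions of $Q$. For each such bipartition $\{X,X'\}$, fix $s\in X$ and $t\in X'$. The components that induce it lie on the path from $s$ to $t$ in the tree of $D\cup T$. The first and the last become anchors, and the rest are discarded. The size bounds follow from Lemma~\ref{lem:tree}(b).

Suppose $A$ touches a discarded component but neither of the two anchors with the same bipartition $\{X,X'\}$. Then $A$ lies in a face of the first anchor that contains no point of $X$. By (F1), it separates no two points of $X$. Symmetrically it separates no two points of $X'$, so (ii) holds.

Otherwise, each discarded component touching $A$ has the same bipartition as an anchor touching $A$. No $Z$ as in (i) is new, so each pair of $Q$ that it separates is separated by an anchor touching $A$. Lemma~\ref{lem:tree}(a) gives (i).
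\qed
\end{proof}

For each level $h$, we apply the lemma with $Q=Q_h$ and $\beta=\omega_h/\eps$, and give each resulting anchor $B$ the weight $\omega_h\nu(B)$. We give each disk of $C$ weight $1$. The anchors of all levels and the disks of $C$ are the \emph{sites}. By \eqref{eq:levels}, the sites have total weight $O(\opt)$ and contain $O(\opt/\eps)$ disks.

\paragraph{Clustering.}
We use the following guarantee of prize-collecting clustering \cite{BHM11} (see also \cite{BHKM12}). Given a graph with nonnegative edge lengths and vertex potentials, one can compute in polynomial time a forest whose length is at most twice the total potential, with this property: the vertices of any connected subgraph $H$ lie in a single tree of the forest, apart from a set of vertices whose total potential is at most the length of $H$.

Our graph has a vertex of potential $0$ for each disk of $I$, and a vertex of potential $w/\eps$ for each site of weight $w$. Intersecting disks are joined by edges of length $1$. Each site is joined by edges of length $0$ to the disks that touch it. Let $K'$ consist of the disks of all sites and all members of $\cG$, and the disks that have an edge of length $1$, or two edges of length $0$, in the forest. In a forest, the disks of the last kind are fewer than the sites. So $|K'|=O(\opt/\eps)$, and sites in one tree lie in one component of $K'$.

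For a connected $A\subseteq I$, take $H$ to be a spanning tree of $A$ together with edges to all sites touching $A$. We obtain:
\begin{description}
\item[($*$)] The sites touching $A$ lie in one component of $K'$, apart from sites of total weight at most $\eps|A|$.
\end{description}

Finally, consider each component $D$ of $K'$, and let $\beta_D$ be $1/\eps$ times the weight of its sites. Using (F3), find the highest level $h$, if any, at which some pair of $Q_h$ can be separated by at most $\beta_D$ disks, all within distance $\beta_D$ of $D$ in the intersection graph. Add a smallest such separator, and a path of at most $\beta_D$ disks joining it to $D$. The resulting set is $K$. It has $O(\opt/\eps)$ disks and separates $P$. We denote its components by $K_1,K_2,\dots$

\subsection{Bounding the Error}

Let $A\subseteq I$ be connected. We choose a component $K_j$ as the \emph{host} of $A$. Call $A$ \emph{heavy} if the sites touching it weigh more than $2\eps|A|$, and \emph{light} otherwise. If $A$ is heavy, the host is the component containing the component $D$ of $K'$ given by ($*$). If $A$ is light, let $h^*$ be the lowest level at which $A$ satisfies (ii) of Lemma~\ref{lem:anchors}, and let the host contain the anchor named there. If there is no such level, put $h^*=\infty$ and take any host. In every case, the sites that touch $A$ and lie outside $K_j$ weigh at most $2\eps|A|$.

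Let $C_A$ be the set of disks of $C\setminus K_j$ that touch $A$, so that $|C_A|\le2\eps|A|$. Let $J_0=J_0(A)$ be the span of the $e_p$ with $p$ in the group of a disk of $C_A$. For $\theta\ge1$, let $J_\theta$ be the span of the $e_p$ with $p\notin Q_\theta$.

For a level $h$, let $E'_h\subseteq\F^{Q_h}$ be spanned by the indicators of the faces $F$ of $A$ with $|\bd(F)|>\omega_h/\eps$, and by the spaces $V(B)|_{Q_h}$ of the level-$h$ anchors $B$ that touch $A$ and lie outside $K_j$. The levels at which a face $F$ is counted have total weight at most $3\eps|\bd(F)|$. So by (F2),
\[
\sum_h\omega_h\dim E'_h\le18\eps|A|+2\eps|A|.
\]
We claim that at every level,
\begin{equation}
\label{eq:level}
V(A)|_{Q_h}\subseteq\bigl(V(K_j)+J_0\bigr)|_{Q_h}+E'_h.
\end{equation}

The space $V(A)$ is spanned by the $e_p$ with $p$ covered by $A$ and by the indicators of the faces of $A$. If $A$ covers $p$, then the disk of $C$ to which $p$ is assigned touches $A$, so $e_p$ lies in $V(K_j)$ or in $J_0$. The indicator of a face $F$ lies in $V(\bd(F))$, and $\bd(F)$ is connected. Also, an anchor touching $K_j$ is contained in $K_j$. Therefore \eqref{eq:level} holds whenever (i) holds at level $h$ for $A$, or for $A\cup K_j$ if that set is connected.

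If $A$ is light, this settles the levels $h<h^*$. For $h\ge h^*$, we have $V(A)|_{Q_h}\subseteq V(K_j)|_{Q_h}$, because this holds at $h^*$ and $Q_h\subseteq Q_{h^*}$.

If $A$ is heavy, it touches $D$ and $|A|\le\beta_D$. So $A\cup K_j$ is connected, and only the case in which it satisfies (ii) remains. Then $V(A\cup K_j)|_{Q_h}$ has dimension at most two. If $A$ separates no pair of $Q_h$, there is nothing to prove. If it does, then so does $K_j$, by the last step of the construction. Hence $V(K_j)|_{Q_h}$ is all of $V(A\cup K_j)|_{Q_h}$, which contains $V(A)|_{Q_h}$. This proves \eqref{eq:level}.

We now pass from $Q_h$ to $P$. For $1\le\theta\le n$, let $h$ be the highest level with $h\le\theta$, and obtain $E_\theta$ from $E'_h$ by extending its functions by zero. At most $\omega_h$ values of $\theta$ use level $h$. Since $Q_\theta\subseteq Q_h$ and $J_0\subseteq J_\theta$, we get $V(A)\subseteq V(K_j)+J_\theta+E_\theta$. For $\theta>n$ this holds with $E_\theta=0$, as $Q_\theta$ is empty.

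For $\theta=0$, obtain $E_0$ from $E'_0$ by extending its functions so that they are constant on each group. Given $v\in V(A)$, choose $u\in V(K_j)$, $z\in J_0$, and $e\in E_0$ such that $v+u+z+e$ vanishes on $Q_0$. A disk of $C$ outside $K_j\cup C_A$ touches neither $K_j$ nor $A$. All four functions are constant on its group, so their sum vanishes there. The sum is therefore supported on groups of disks in $K_j\cup C_A$, and so it lies in $V(K_j)+J_0$.

\begin{theorem}
\label{thm:guide}
In polynomial time we can compute a set $K$ of $O(\opt/\eps)$ disks that contains every member of $\cG$ and has the following property. For every connected $A\subseteq I$, we can find in polynomial time a host $K_j$ for which there are subspaces $E_\theta\subseteq\F^P$ with
\[
V(A)\subseteq V(K_j)+J_\theta+E_\theta\quad\mbox{for all }\theta\ge0,
\qquad
|C_A|+\sum_\theta\dim E_\theta=O(\eps|A|).
\]
\end{theorem}

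\section{Separating Arbitrary Points}
\label{sec:main}

In each class $\Phi$ of $K_j$ we choose as \emph{representative} the point that is hardest to separate from the outside, that is, a point $q\in\Phi$ maximizing $\max_{s\notin\Phi}\lambda(q,s)$. If $\Phi=P$, any point will do. Let $r_j(p)$ be the representative of the class of $p$.

A set $S_j\subseteq I$ associated with $K_j$ \emph{splits} $s$ and $t$ if $r_j(s)\ne r_j(t)$ and $S_j$ separates these two representatives. A \emph{plan} is a choice of a set $S_j$ for each component $K_j$ such that every pair of $P$ is split by some $S_j$. Its cost is $\sum_j|S_j|$. For example, $S_j=K_j$ is a plan. The algorithm is as follows.

\begin{enumerate}
\item Compute $C$, $\cG$, and $K$.
\item Compute a plan $(S_j)$ whose cost is within an additive $O(\eps\cdot\opt)$ of the cheapest.
\item Start with $S=\emptyset$. For each $j$ and each component $A$ of $S_j$, add $C_A$ to $S$. If the host of $A$ is $K_j$, add $A$ as well.
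\item While $S$ fails to separate some pair $s,t$, add a member of $\cG$ of size at most $\lambda(s,t)$ that separates it. Return $S$.
\end{enumerate}

Step 2 is a dynamic program on the tree of $K$. Root the tree at the node of a point $p_0\in P$, and delete the subtrees that contain no point; their components get $S_j=\emptyset$. A \emph{partial plan} for a node $x$ chooses sets for the components in the subtree of $x$ so as to split all pairs of points in that subtree. By (F1), no other component can split such a pair. A point of the subtree is \emph{exposed} if the partial plan does not split it from $p_0$, and at most one point is exposed. For the components in the subtree, all points outside it are in the class of $p_0$. So the partial plan splits the unexposed points from all outside points, and the exposed point from none.

Let $f(x)$ be the least cost of a partial plan, and $g(x)$ the least cost of one with no exposed point. We want $f$ at the root. Below, $y$ ranges over the children of $x$.
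\begin{itemize}
\item If $x$ is a covered point or a face holding a point, then $f(x)=\sum_yg(y)$ and $g(x)=\infty$.
\item If $x$ is a face holding no point, then $g(x)=\sum_yg(y)$ and $f(x)=\min_y\bigl(f(y)+\sum_{y'\ne y}g(y')\bigr)$.
\item If $x=K_j$, its children correspond to the classes of $K_j$ other than that of $p_0$. The set $S_j$ must separate the representatives of those children that have an exposed point. Give the representative of child $y$ the penalty $g(y)-f(y)$. Then $f(x)$ is $\sum_yf(y)$ plus the optimum of the problem of Section~\ref{sec:connected}, with guide $K_j$. The value $g(x)$ is obtained in the same way after adding $r_j(p_0)$ with infinite penalty.
\end{itemize}
We evaluate these recurrences from the leaves up, using Theorem~\ref{thm:connected} with $\delta=\eps^2$. If a computed $f(x)$ exceeds the computed $g(x)$, we use the latter for both, so penalties stay nonnegative. Each recurrence is a minimum of sums in which every child appears once. The errors therefore add up, to $O(\delta\sum_j|K_j|)=O(\eps\cdot\opt)$.

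\subsection{Bounding the Size of the Output}

A set that separates $s$ from $t$ separates any third point from at least one of them. So, with $\lambda(s,s)=\infty$, the relation $\lambda(s,t)>\theta$ is an equivalence. Let $\Lambda_\theta$ be the space of functions that are constant on its classes. For subspaces $U,W\subseteq\F^P$, write $U\preceq_\alpha W$ if there are subspaces $X_\theta$ with
\[
U\subseteq W+\Lambda_\theta+X_\theta\quad\mbox{for all }\theta\ge0,\qquad\sum_\theta\dim X_\theta\le\alpha.
\]
Such relations can be added, and their parameters $\alpha$ add. The parameter bounds a cost of repair.

\begin{lemma}
\label{lem:repair}
Let $\cP$ be a partition with $\F^P\preceq_\alpha V(\cP)$. Suppose we repeatedly pick two points $s,t$ in the same part, pay $\lambda(s,t)$, and refine the partition so that $s$ and $t$ are in different parts. Then we pay at most $\alpha$ in total.
\end{lemma}

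\begin{proof}
Let $k_\theta\le k$ be the number of parts in the common refinement of the current partition and the classes of the relation $\lambda>\theta$. Initially $k_\theta\ge\dim(V(\cP)+\Lambda_\theta)\ge k-\dim X_\theta$. A step increases $k_\theta$ for each of the $\lambda(s,t)$ values $0\le\theta<\lambda(s,t)$.
\qed
\end{proof}

Define a linear map $\rho_j$ by $(\rho_jv)(p)=v(r_j(p))$. It is a projection of $\F^P$ onto $V(K_j)$. The space $\rho_jV(S_j)$ consists of the functions that agree on every pair that $S_j$ does not split. The next lemma says that splitting and separating are nearly the same at the host, while what $A$ splits elsewhere can be repaired for about the price of $A$.

\begin{lemma}
\label{lem:project}
Let $A\subseteq I$ be connected.
\begin{enumerate}
\item[(a)] If $K_j$ is the host of $A$, then $V(A)\preceq_\alpha\rho_jV(A)+J_0(A)$ and $\rho_jV(A)\preceq_\alpha V(A)+J_0(A)$, with $\alpha=O(\eps|A|)$.
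\item[(b)] Otherwise, $\rho_jV(A)\preceq_\alpha J_0(A)$ with $\alpha=|A|+O(\eps|A|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_0$ be spanned by the indicators of the faces of $K_j$ that contain a disk of $C_A$, so that $\dim D_0\le|C_A|$. Let $D_\theta=0$ for $\theta\ge1$, and put $\Lambda'_\theta=\Lambda_\theta+J_0+D_\theta$. We first show that
\begin{equation}
\label{eq:junk}
J_\theta+\rho_jJ_\theta\subseteq\Lambda'_\theta.
\end{equation}
Note that $\rho_je_p=\one_\Phi$ if $p$ represents the class $\Phi$, and $\rho_je_p=0$ otherwise. Let $\theta\ge1$ and $p\notin Q_\theta$. Then $\pi(p)\le\theta$, so $e_p\in\Lambda_\theta$. If $p$ represents $\Phi$, then by the choice of representatives every pair with exactly one point in $\Phi$ has $\lambda\le\theta$. So $\one_\Phi\in\Lambda_\theta$. Now let $\theta=0$, and let $p$ be in the group of $d\in C_A$. Either $K_j$ covers $p$ and $\rho_je_p=e_p$, or $d$ lies in a face of $K_j$ and $\rho_je_p\in D_0$. This proves \eqref{eq:junk}.

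Let $K_i$ be the host of $A$, and fix $\theta$. By Theorem~\ref{thm:guide}, each $v\in V(A)$ can be written as $u+z+e$ with $u\in V(K_i)$, $z\in J_\theta$, and $e\in E_\theta$.

If $i=j$, then $\rho_ju=u$, so $v-\rho_jv\in\Lambda'_\theta+(\mathrm{id}-\rho_j)E_\theta$. This gives both relations in (a).

If $i\ne j$, let $\Phi$ be the set of points in the face of $K_j$ that contains $K_i$. By (F1), $u$ is constant outside $\Phi$. So $\rho_ju$ lies in the span of $\one$ and $\one_\Phi$, and $\rho_jV(A)$ lies in the span of $\Lambda'_\theta$, $\rho_jE_\theta$, and $\one_\Phi$. For the $|A|$ values $\theta<|A|$ we pay one dimension for $\one_\Phi$.

For $\theta\ge|A|$ no extra dimension is needed. This is clear if $\one_\Phi\in\Lambda_\theta$. Otherwise the representative $q$ of $\Phi$ has $\lambda(q,s)>\theta$ for some $s\notin\Phi$. Then $A$ is too small to separate $q$ and $s$, so $v(q)=v(s)$. Both points are in $Q_\theta$, so $z(q)=z(s)=0$. The coefficient of $\one_\Phi$ in $\rho_ju$ is therefore $u(q)+u(s)=e(q)+e(s)$. Hence $\rho_jV(A)$ lies in the sum of $\Lambda'_\theta$ and the image of $E_\theta$ under the linear map $e\mapsto\rho_je+(e(q)+e(s))\one_\Phi$.
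\qed
\end{proof}

We first show that there is a cheap plan. Put each component $A$ of an optimal solution into the set $S_j$ of its host. Put each disk of each $C_A$ into the set of the component of $K$ that contains it. This costs $(1+O(\eps))\opt$. Let $\cP$ be the partition in which two points are together if no $S_j$ splits them. For each $A$, the space $V(\cP)$ contains $J_0(A)$, and it contains $\rho_jV(A)$ for the host $K_j$. By Lemmas \ref{lem:tree}(a) and \ref{lem:project}(a),
\[
\F^P=\sum_AV(A)\preceq_{O(\eps\cdot\opt)}V(\cP).
\]
A member of $\cG$ lies in one component $K_j$, so its classes are unions of classes of $K_j$. When it is added to $S_j$, every pair that it separates becomes split. By Lemma~\ref{lem:repair}, members of total size $O(\eps\cdot\opt)$ complete the plan. The plan computed in step 2 thus costs at most $(1+O(\eps))\opt$.

Now let $(S_j)$ be the computed plan. Apply Lemma~\ref{lem:tree}(a) to $K$, with $\cP_j$ the partition given by what $S_j$ splits, and then to each $S_j$. We get
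\[
\F^P=\sum_j\rho_jV(S_j)=\sum_j\ \sum_{A\text{ component of }S_j}\rho_jV(A).
\]
Let $\Delta$ be the total size of the components that step 3 leaves out. After step 3, the set $S$ has at most $(1+O(\eps))\sum_j|S_j|-\Delta$ disks. The space $V(S)$ contains every $J_0(A)$, and it contains $V(A)$ for every $A$ that was added. By Lemma~\ref{lem:project}, $\F^P\preceq_\alpha V(S)$ with $\alpha=\Delta+O(\eps)\sum_j|S_j|$. By Lemma~\ref{lem:repair}, step 4 adds at most $\alpha$ disks. The output therefore has at most $(1+O(\eps))\opt$ disks. Scaling $\eps$ by a constant yields our main result.

\begin{theorem}
\label{thm:main}
Let $I$ be a set of $n$ disks of arbitrary radii that separates a set $P$ of $k$ points, and let $\eps\in(0,1)$. A subset of $I$ that separates $P$, and whose size is at most $1+\eps$ times the minimum, can be computed deterministically in time $(n+k)^{O(1/\eps^6)}$.
\end{theorem}

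\section{Conclusions}
\label{sec:conclusions}

Isolating points by disks can be approximated within any factor greater than one. A running time of the form $f(\eps)(n+k)^{O(1)}$ is impossible, even for unit disks, unless $\mathrm{FPT}=\mathrm{W}[1]$. To see this, take an instance of dominating set on unit disks, which is W[1]-hard \cite{Marx06}. Around each center draw a disk of a common radius slightly larger than $2$. Let $P$ consist of the centers and, for each center, a twin in the same cell of the arrangement of these disks. Twins are separated only if they are covered, so the separating sets are exactly the dominating sets. Taking $\eps=1/(2\kappa)$ then decides whether there is a dominating set of size $\kappa$.

We have not tried to optimize the exponent $O(1/\eps^6)$. Our proof does not cover weighted disks, because (F2) and the bound on $S_0$ count disks. It does not cover pseudodisks either, because Section~\ref{sec:connected} relies on the Voronoi diagram. We leave both cases open.

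\end{document}
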